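# A short proof of the Kazhdan–Lusztig expansion of the deformed maximal Macdonald polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Gier, Lascoux and Sorrell showed that the deformed maximal Macdonald polynomial is a sum of all the Kazhdan–Lusztig elements of its module, with squarefree monomials as coefficients. We derive this theorem, with the coefficients in closed form, from the Yang–Baxter equation and a move on three consecutive letters of a word. The proof uses no integral formula and no induction on the rank. The ribbon rule for the coefficients and the sum formula conjectured by de Gier and Pyatov follow as corollaries.

## 1. Introduction

The product of two $t$-Vandermonde determinants generates an irreducible module of the Hecke algebra with two distinguished bases. One is the Kazhdan–Lusztig (KL) basis [6, 7], and the other consists of specialised non-symmetric Macdonald polynomials [5]. The KL elements are also the components of a polynomial solution of the $q$-deformed Knizhnik–Zamolodchikov ($q$KZ) equation. Weighted sums of such components occur in loop models and in the enumeration of plane partitions [3, 8].

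De Gier and Pyatov [2] conjectured that one of these sums is a single product of Baxterised operators applied to the generator. De Gier, Lascoux and Sorrell [1, Theorem 2] proved a stronger statement, with a free parameter for each row of the staircase. This expansion theorem is our subject. Its proof in [1] has three stages. The deformed polynomials are first written as multiple contour integrals. The integrals then give a shift identity between modules of consecutive ranks. Finally, this identity is combined with the known action on the KL basis to give a recursion on Dyck ribbons.

The last two stages can be replaced by a result of Zinn-Justin and Di Francesco [8, §3.3]. By specialising the variables, they identify the relevant integrals with sums over link patterns having prescribed openings at odd sites. The closed form in Theorem 1 below is therefore implicit in [1] and [8] taken together.

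Our contribution is a proof which needs none of these stages. The generator is characterised by $n-1$ vanishing conditions. The Yang–Baxter equation turns them into $n-1$ local conditions on the maximal polynomial, and the proposed sum satisfies these on inspection. Moving an operator through a strip of Baxterised elements is a standard device, familiar from the fusion procedure and used for these modules in [2, §6]. Apart from the Yang–Baxter equation, the only result we quote is the action of the generators on the KL basis, which is also an input to [1].

## 2. The Hecke algebra and its action on polynomials

Fix $n\ge2$. We work over the field $\mathbb Q(t,t^{u_1},\dots,t^{u_{n-1}})$, with $t$ and the $t^{u_k}$ independent indeterminates, and write
$$
[u]=\frac{t^u-t^{-u}}{t-t^{-1}},\qquad \tau=-[2],\qquad y_k=-\frac{[u_k]}{[u_k+1]}.
$$
The Hecke algebra $\mathcal H$ has generators $T_1,\dots,T_{2n-1}$, subject to the braid relations and $(T_i-t)(T_i+t^{-1})=0$. Put $E_i=T_i-t$, so that $E_i^2=\tau E_i$. The Baxterised elements
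$$
T_i(u)=T_i+\frac{t^{-u}}{[u]}=E_i+\frac{[u+1]}{[u]}
$$
commute when their indices differ by at least two, and satisfy
$$
T_i(u)T_{i+1}(u+v)T_i(v)=T_{i+1}(v)T_i(u+v)T_{i+1}(u), \tag{1}
$$
$$
T_i(u)T_i(-u)=\frac{[u+1][u-1]}{[u]^2}. \tag{2}
$$
Note that $T_i(-1)=E_i$. By (2), $T_i(u_k+m)$ is invertible for every integer $m$, and
$$
E_i-y_k=T_i(-u_k-1)\ \text{ is a nonzero multiple of }\ T_i(u_k+1)^{-1}. \tag{3}
$$

The algebra acts on polynomials in $z_1,\dots,z_{2n}$ by
$$
T_i(1)=\frac{tz_i-t^{-1}z_{i+1}}{z_i-z_{i+1}}\,(1-s_i),
$$
where $s_i$ exchanges $z_i$ and $z_{i+1}$. Our module is $\mathcal H\,\Delta\Delta$, where
$$
\Delta\Delta=\prod_{1\le i<j\le n}(tz_i-t^{-1}z_j)\prod_{n<i<j\le 2n}(tz_i-t^{-1}z_j).
$$

### 2.1. Partitions, words and link patterns

Let $\rho=(n-1,\dots,1)$. We number its rows from the bottom, so that its boxes are the pairs $(k,j)$ with $1\le j\le k\le n-1$. The boxes $(k,k)$ form the *outer diagonal*.

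A partition $\lambda=(\lambda_{n-1},\dots,\lambda_1)\subseteq\rho$ is encoded by the word $w\in\{0,1\}^{2n}$ whose ones stand at the positions $\lambda_k+k+1$, for $0\le k\le n-1$, where $\lambda_0=0$. This is a bijection onto the Dyck words of length $2n$, with $1$ as opening bracket and $0$ as closing bracket. We use $\lambda$ and $w$ interchangeably, and write $|w|$ for the number of boxes of $\lambda$. Thus $\emptyset$ is $1^n0^n$ and $\rho$ is $(10)^n$. Adding the box $(k,j)$ replaces $10$ by $01$ at positions $k+j,\,k+j+1$.

Joining matching brackets by arcs turns $w$ into a link pattern. We say that $w$ has a *peak at $i$* if $w_iw_{i+1}=10$, that is, if $i$ is joined to $i+1$. If $w$ has no peak at $i$, let $e_iw$ be the pattern obtained by joining $i$ to $i+1$ and joining their two former partners to each other. On words, with positions $i,i+1$ underlined and $X$ a possibly empty Dyck word, $e_i$ acts by
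$$
\underline{01}\mapsto\underline{10},\qquad
\underline{11}X0\mapsto\underline{10}X1,\qquad
1X\underline{00}\mapsto0X\underline{10}. \tag{4}
$$

### 2.2. The Kazhdan–Lusztig basis

The module $\mathcal H\,\Delta\Delta$ has a KL basis $\{\mathrm{KL}_w\}$ indexed by Dyck words, with $\mathrm{KL}_\emptyset=\Delta\Delta$ [7]. We write $f(w)$ for the coefficient of $\mathrm{KL}_w$ in $f$. The generators act on this basis by the transpose of the link pattern representation:
$$
(E_if)(w)=\begin{cases}\tau f(w)&\text{if $w$ has a peak at $i$},\\ f(e_iw)&\text{otherwise}.\end{cases} \tag{5}
$$
This standard formula describes the $W$-graph of the module. It is also the $q$KZ exchange relation written in components [8, §3.1]. See [2, §§2–4] for the identification of those components with the factorised KL elements of [7].

Since $e_iw$ has a peak at $i$ and $\tau\ne0$, formula (5) gives
$$
E_if=0\iff f(w)=0\ \text{ for every $w$ with a peak at $i$}. \tag{6}
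$$

## 3. Deformed polynomials

Attach to the box $(k,j)$ the invertible operator
$$
B_{k,j}=T_{k+j}(u_k+k-j+1).
$$
The deformed Macdonald polynomials of [1] are defined by $M_\emptyset=\Delta\Delta$ and the rule that adding the box $(k,j)$ to $\lambda$ applies $B_{k,j}$ to $M_\lambda$. The undeformed polynomials are the case $u_1=\dots=u_{n-1}=1$. Building $\rho$ column by column gives
$$
M_\rho=\Pi\,\Delta\Delta,\qquad \Pi=C_{n-1}\cdots C_1,\qquad C_j=B_{j,j}B_{j+1,j}\cdots B_{n-1,j}.
$$

We shall fix a normalisation by the usual triangularity (compare [4, §2.3]). The first move in (4) removes one box. The other two move a $1$ to the right, and so add boxes. Hence, by (5), for $|v|>|w|$ the coefficient of $\mathrm{KL}_v$ in $T_i(u)\mathrm{KL}_w$ is $1$ if $v$ arises from $w$ by replacing $10$ by $01$ at positions $i,i+1$, and is $0$ otherwise. Adding one box at a time, we obtain
$$
M_\lambda=\mathrm{KL}_\lambda+(\text{terms with fewer boxes}). \tag{7}
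$$

### 3.1. An exchange relation

**Lemma 1.** *For $1\le j\le n-1$ there is an invertible $G_j\in\mathcal H$ such that*
$$
E_{2j+1}\,(E_{2j}-y_j)\,\Pi=G_j\,E_{n+j}.
$$

*Proof.* By (3) we may replace $E_{2j}-y_j$ by $B_{j,j}^{-1}$. The operator $B_{j,j}$ commutes with $C_l$ for $l>j$, and $B_{k,j}$ commutes with $B_{l,j+1}$ for $l>k$. We can therefore cancel $B_{j,j}$ and read the rest of columns $j$ and $j+1$ row by row:
$$
B_{j,j}^{-1}\,\Pi=(C_{n-1}\cdots C_{j+2})\,(P_{j+1}\cdots P_{n-1})\,(C_{j-1}\cdots C_1).
$$
Here empty products equal $1$, and
$$
P_k=B_{k,j+1}B_{k,j}=T_{k+j+1}(x_k)\,T_{k+j}(x_k+1),\qquad x_k=u_k+k-j.
$$
Equation (1) with $u=-1$ and $v=x_k+1$ reads
$$
E_{k+j}\,P_k=P_k'\,E_{k+j+1},\qquad P'_k=T_{k+j+1}(x_k+1)\,T_{k+j}(x_k).
$$
Now move $E_{2j+1}$ from left to right through the three brackets. It commutes with the first, whose indices are at least $2j+4$. It passes through the second, changing each $P_k$ into $P_k'$, and emerges as $E_{n+j}$. This commutes with the third bracket, whose indices are at most $n+j-2$. All the factors left behind are invertible. ∎

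### 3.2. Expansion of the maximal polynomial

**Theorem 1.** *We have*
$$
M_\rho(u_1,\dots,u_{n-1})=\sum_{w}c_w\,\mathrm{KL}_w,\qquad
c_w=\prod_{\substack{1\le k\le n-1\\ w_{2k+1}=0}}y_k,
$$
*where the sum runs over all Dyck words of length $2n$. In particular every KL element occurs, and its coefficient is a monomial of degree at most one in each of $y_1,\dots,y_{n-1}$.*

**Remark 1.** The identity persists under any specialisation of the $u_k$ for which the operators $B_{k,j}$ are defined, whether or not they remain invertible.

We illustrate the statement before turning to the proof.

**Example 1** ($n=3$). Only the third and fifth letters matter.

| $\lambda$ | $(2,1)$ | $(2)$ | $(1,1)$ | $(1)$ | $\emptyset$ |
|---|---|---|---|---|---|
| $w$ | $101010$ | $110010$ | $101100$ | $110100$ | $111000$ |
| $c_w$ | $1$ | $y_1$ | $y_2$ | $y_1y_2$ | $y_2$ |

*Proof of Theorem 1.* Put $F=\sum_wc_w\mathrm{KL}_w$, and let $1\le j\le n-1$.

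Suppose that $w$ has a peak at $2j+1$. Then $w$ has no peak at $2j$, and $e_{2j}$ joins $2j$ to $2j+1$ and the former partner of $2j$ to $2j+2$. Its only effect on the word is
$$
a\,1\,0\ \longmapsto\ 1\,0\,a\qquad\text{at positions }2j,\ 2j+1,\ 2j+2,
$$
where $a=w_{2j}$. The only odd position among these is $2j+1$, and its letter changes from $1$ to $0$. Hence $c_{e_{2j}w}=y_jc_w$.

By (5), the coefficient of $\mathrm{KL}_w$ in $(E_{2j}-y_j)F$ therefore vanishes for every $w$ with a peak at $2j+1$. By (6),
$$
E_{2j+1}(E_{2j}-y_j)F=0.
$$
Lemma 1 now shows that $f=\Pi^{-1}F$ is annihilated by $E_{n+1},\dots,E_{2n-1}$.

In any Dyck word other than $1^n0^n$, the last $1$ is a peak at a position greater than $n$. So (6) forces $f=\alpha\,\mathrm{KL}_\emptyset$ for some scalar $\alpha$, that is, $F=\alpha M_\rho$. The coefficient of $\mathrm{KL}_\rho$ is $1$ in $F$ by definition, and $1$ in $M_\rho$ by (7). Thus $\alpha=1$. ∎

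Give the box $(k,j)$ the sign $(-1)^{k+j}$, so that the diagonals alternate in sign and the outer one is positive. Let $n_\lambda$ be the sum of the signs of the boxes of $\rho/\lambda$. We recover the formula conjectured in [2] and proved in [1].

**Corollary 1.** $M_\rho(1,\dots,1)=\sum_{\lambda\subseteq\rho}\tau^{-n_\lambda}\,\mathrm{KL}_\lambda$.

*Proof.* At $u_k=1$ we have $y_k=\tau^{-1}$, so it suffices to show that $n_\lambda$ counts the zeros of $w$ in odd positions. Both numbers vanish for $\lambda=\rho$. Removing the box $(k,j)$ moves a zero from position $k+j$ to $k+j+1$, which changes both numbers by $(-1)^{k+j}$. ∎

### 3.3. Recovering the ribbon rule

The theorem of [1] describes the coefficients by a recursion on ribbons, based on a shift identity. Theorem 1 makes this recursion unnecessary, but we deduce both facts from it so as to cover the whole of the original statement.

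Draw $w$ as a path, with $1$ an up step and $0$ a down step. The box $(k,j)$ is then centred at abscissa $k+j$ and height $k-j+1$, and $\lambda$ consists of the boxes above the path. Suppose that $\lambda$ has fewer than $n-2$ nonzero rows. Its *maximal Dyck ribbon* is the strip of boxes immediately below the path which starts at the box $(2,1)$ and continues for as long as it avoids the outer diagonal.

**Corollary 2.** (i) *Define $\bar\lambda\subseteq(n-2,\dots,1)$ by adding the maximal Dyck ribbon to $\lambda$ if $\lambda$ has fewer than $n-2$ rows, and then in every case deleting the first column. With $c_\emptyset=1$ for $n=1$,*
$$
c_\lambda(y_1,\dots,y_{n-1})=c_{\bar\lambda}(y_2,\dots,y_{n-1})\times
\begin{cases}y_1&\text{if $\lambda$ has exactly $n-2$ rows},\\ 1&\text{otherwise}.\end{cases}
$$
(ii) *The shift identity holds:*
$$
M_{(n-1,\dots,2,0)}=\sum_{\nu\subseteq(n-2,\dots,1)}c_\nu(y_2,\dots,y_{n-1})\,\mathrm{KL}_{\nu+1^{n-2}}.
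$$

*Proof.* (i) If $\lambda$ has $n-1$ or $n-2$ rows, then $w=101Z$ or $w=110Z$ respectively. In both cases deleting the first column gives $\bar w=1Z$.

Otherwise $w=111X0Z$, with $X$ a Dyck word of some length $2m$. The path has height at least $3$ at the abscissae $3,\dots,2m+3$, and height $2$ at $2m+4$. Adding the maximal ribbon therefore lowers the path by $2$ at exactly the abscissae $3,\dots,2m+3$. The result is $110X1Z=e_2w$, so $\bar w=1X1Z$.

The letter following $X$ is in an even position. Hence in all three cases $\bar w_{2k-1}=w_{2k+1}$ for $k\ge2$, while $w_3=0$ only when $\lambda$ has $n-2$ rows. The formula for $c_w$ gives (i).

(ii) Call the right-hand side $N$. It is supported on the words $110Z$, with $N(110Z)=c_{1Z}(y_2,\dots,y_{n-1})$. Since $T_2(u_1+1)=E_2-\tau+y_1$, formula (5) shows that the coefficient of $\mathrm{KL}_w$ in $T_2(u_1+1)N$ is $y_1N(w)$ if $w=110Z$, and $N(e_2w)$ otherwise. By (i) this equals $c_w$ in both cases. Thus
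$$
T_2(u_1+1)\,N=M_\rho=T_2(u_1+1)\,M_{(n-1,\dots,2,0)},
$$
and we may cancel $T_2(u_1+1)$. ∎

## Appendix A. A coefficient for $n=7$

The example worked out in [1, Appendix A] is $\lambda=(2,2)$ inside $\rho=(6,5,4,3,2,1)$. Its word is $11111001100000$, whose zeros in odd positions are at $7$, $11$ and $13$. Theorem 1 gives $c_{(2,2)}=y_3y_5y_6$ directly. Corollary 2 reaches the same value through
$$
(2,2)\xrightarrow{\,1\,}(4,2,2)\xrightarrow{\,1\,}(3,1,1)\xrightarrow{\,y_3\,}(2)\xrightarrow{\,1\,}(1)\xrightarrow{\,y_5\,}\emptyset\xrightarrow{\,y_6\,}\emptyset,
$$
which are the six iterations performed there.

## References

[1] J. de Gier, A. Lascoux and M. Sorrell, *Deformed Kazhdan–Lusztig elements and Macdonald polynomials*, J. Combin. Theory Ser. A 119 (2012); arXiv:1007.0861.

[2] J. de Gier and P. Pyatov, *Factorised solutions of Temperley–Lieb $q$KZ equations on a segment*, Adv. Theor. Math. Phys. 14 (2010); arXiv:0710.5362.

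[3] J. de Gier, P. Pyatov and P. Zinn-Justin, *Punctured plane partitions and the $q$-deformed Knizhnik–Zamolodchikov and Hirota equations*, J. Combin. Theory Ser. A 116 (2009); arXiv:0712.3584.

[4] P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation: reflecting boundary conditions and combinatorics*, J. Stat. Mech. (2007) P12009; arXiv:0709.3410.

[5] M. Kasatani and V. Pasquier, *On polynomials interpolating between the stationary state of a O(n) model and a Q.H.E. ground state*, Comm. Math. Phys. 276 (2007); arXiv:cond-mat/0608160.

[6] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.

[7] A. Kirillov, Jr. and A. Lascoux, *Factorization of Kazhdan–Lusztig elements for Grassmanians*, Adv. Stud. Pure Math. 28 (2000); arXiv:math/9902072.

[8] P. Zinn-Justin and P. Di Francesco, *Quantum Knizhnik–Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices*, Theor. Math. Phys. 154 (2008); arXiv:math-ph/0703015.
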